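\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.35cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The kinetic limit of reinforcement learning\\ in market entry games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive, with no closure hypothesis, the large-population limit of reinforcement learning in a repeated market entry game with $M$ agents and payoff unit $h$. When $hM$ is below an explicit threshold, the empirical distribution of propensities follows a constrained Fokker--Planck equation, after a short initial layer. The error is $O(M^{-1/2}\log^2M)$ on bounded intervals of macroscopic time, and for fixed $hM$ the convergence is uniform over all rounds. The equation differs from the one given by the molecular chaos closure, which we show is not the limit of the game. For the stochastic game itself, aggregate learning takes of order $1/(hM)$ rounds and sorting takes of order $1/h$ rounds. A time-reversal argument shows that both phenomena occur, in time average, for every value of $hM$.
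\end{abstract}

\section{Introduction}

In a market entry game each of $M$ agents decides, at the same time as the others, whether to enter a market of capacity $M_c$. Staying out pays a fixed amount, while the reward for entering decreases with attendance. Arthur's El Farol problem \cite{Arthur} is the best known instance. These games have many Nash equilibria, and one would like to know which of them is found by agents who react only to their own payoffs.

The standard model of such behavior is reinforcement learning \cite{RothErev,ErevRapoport}: each agent has a propensity to enter, and adds to it the payoff received. Experiments show two effects \cite{DH}. Attendance settles near the capacity after few rounds (\emph{aggregate learning}). Much later, the agents split into those who nearly always enter and those who nearly never do (\emph{sorting}). For fixed $M$, Duffy and Hopkins \cite{DH} proved convergence to pure equilibria by stochastic approximation. That method does not tell how the two times depend on $M$.

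A kinetic description was proposed by Perepelitsa \cite{P} and developed by Bou Dagher, Perepelitsa and Zatorska \cite{BPZ}. The latter authors expand the law of the process to second order in the payoff unit $h$ and close the hierarchy by molecular chaos. For the resulting PDE they prove well-posedness, sorting and, when $hM$ is small, approximate aggregate learning. Its coefficients suggest that the two effects take $1/(hM)$ and $1/(h^2M)$ rounds. The passage from the game to the PDE is a hypothesis in these works. Simulations by Bou Dagher \cite{BD} show that the PDE reproduces aggregate quantities better than the full distribution. They attribute the largest local error to replacing the environment of a given agent by a global mean.

This paper has three aims. The first is to identify and prove the kinetic limit of the game. Let $p(x)$ be the probability of entering at propensity $x$, let $\gamma=hM$, and let $t=nh$, where $n$ is the round. We show in Theorem \ref{thm:limit} that, for $\gamma\|p'\|_\infty<2$, the limit is
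\begin{equation}\label{eq:intro}
\partial_tf+\partial_x\big((p-\lambda(t))\,pf\big)=D(t)\,\partial_x\big((1-p)\,\partial_x(pf)\big),\qquad
D=\frac{\gamma\int p(1-p)f}{2-\gamma\int pp'f},
\end{equation}
where $\lambda(t)$ is the Lagrange multiplier of the constraint $\int pf=M_c/M$. The range of $\gamma$ contains the one in which \cite{BPZ} obtains aggregate learning. Equation \eqref{eq:intro} is not the equation of \cite{BPZ}. It has an expanding drift that sorts the agents even without diffusion. In Section \ref{sec:scales} we prove that the closure fails by an amount that does not vanish as $M\to\infty$.

The second aim is the long-time behavior of the game itself. Theorem \ref{thm:long} shows that the limit holds uniformly over all rounds. Aggregate learning occurs on the scale $1/(hM)$, sorting occurs on the scale $1/h$, and both persist at every later round. The ratio of the two times is thus the number of agents.

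The third aim is to remove the bound on $\gamma$. For large $\gamma$ the market can overshoot its capacity by a macroscopic amount. In the minority game this leads to permanent oscillations, as Marsili and Challet \cite{MC1} showed. Theorem \ref{thm:all} shows that here such behavior is transient: for every $\gamma$, aggregate learning and sorting hold in time average, on the same two scales up to a factor $\log M$. We do not obtain a kinetic equation in that regime.

The limit is singular. The mean entry probability relaxes $M$ times faster than the shape of the distribution, and its fluctuations act on all agents as a common noise of the same order as the limiting diffusion. We eliminate this fast variable with an explicit quadratic corrector. This follows the perturbed test function method \cite{Kushner}, and is a mean-field counterpart of Katzenberger's reduction to a manifold of equilibria \cite{Katz}. Uniformity in time rests on a Liouville theorem for ancient solutions of \eqref{eq:intro}, whose proof modifies the Nash-type argument of \cite{BPZ}. For large $\gamma$ we use that the time reversal of the process is the same learning rule with payoffs of the opposite sign. The comparison of forward and reversed paths is borrowed from fluctuation theorems \cite{Crooks}, and is a stochastic analogue of volume arguments for learning dynamics \cite{Flokas}.

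Several features of \eqref{eq:intro} have precedents. The expanding drift is what remains, for large $M$, of the instability of mixed equilibria in \cite{DH}. The role of an agent's own market impact, the critical learning rate, and a noise strength given by the volatility appear in formal studies of the minority game \cite{MC1,MC2}. Another Fokker--Planck equation with a moment constraint is analyzed in \cite{ENS}.

Section \ref{sec:game} defines the process, and Section \ref{sec:pde} states the limit theorem. Section \ref{sec:existence} treats well-posedness, and Section \ref{sec:limit} proves the limit. Sections \ref{sec:long} and \ref{sec:all} concern long times, and Section \ref{sec:scales} the time scales.

\section{Reinforcement learning process}\label{sec:game}

We use model (M1) of \cite{BPZ}. There are $M\ge2$ agents, and $X^i_n\in\R$ is the propensity of agent $i$ before round $n$. Given the history $\F_n$, the actions $\delta^i_n\in\{0,1\}$ are independent, and $\delta^i_n=1$ (entry) has probability $p(X^i_n)$. With $m_n=\sum_i\delta^i_n$, the update is
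\begin{equation}\label{eq:M}
X^i_{n+1}=X^i_n+\eta_n\delta^i_n,\qquad \eta_n=h(M_c-m_n).
\end{equation}
We set $\kappa=M_c/M$ and call $\gamma=hM$ the learning rate. Note that $|\eta_n|\le\gamma$.

We assume that $p$ is smooth and
\begin{equation}\label{eq:p}
p'>0,\quad p(-\infty)=p_{min}\in[0,1),\quad p(+\infty)=1,\quad \sup|p^{(j)}|/p'<\infty\ \ (j\ge2).
\end{equation}
The logistic function, with or without a floor, is an example. Put $q=1-p$ and $c_p=\sup|p''|/p'$. Integration gives
\begin{equation}\label{eq:p2}
p'\le c_p\min(p,q),\qquad p'(x+z)\le e^{c_p|z|}p'(x),\qquad p(x+z)\le e^{c_p|z|}p(x).
\end{equation}

Throughout, $\kappa$ lies in a fixed compact subset of $(p_{min},1)$, and $0<\gamma\le\bar\gamma$. Unless stated otherwise, the $X^i_0$ lie in a fixed interval $[-R_0,R_0]$. They are either deterministic, with empirical measure $\bar\mu_0$, or independent with law $\bar\mu_0$. Constants $c,C>0$ depend only on $p$, on these fixed bounds and on the time horizon $T$ if there is one. They do not depend on $M$ or $h$. Except in Lemma \ref{lem:exc} and Section \ref{sec:all}, we assume
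\begin{equation}\label{eq:stable}
\bar\gamma\,\|p'\|_\infty<2.
\end{equation}
For the logistic function this reads $\bar\gamma<8$.

Let $\mu_n$ be the empirical measure of $X_n$. We write $\av{\phi,\mu}=\int\phi\dd\mu$, $\av\phi_n=\av{\phi,\mu_n}$, $\E_n=\E[\,\cdot\,|\F_n]$, and
\[
a[\mu]=\kappa-\av{p,\mu},\qquad \beta[\mu]=\av{pq,\mu},\qquad \chi[\mu]=\av{pp',\mu}.
\]
A subscript $n$ means evaluation at $\mu_n$. Aggregate learning is the smallness of $a_n$. Sorting is the smallness of $\mu_n([-R,R])$ for each $R$, which is equivalent to the smallness of $\chi_n$. By \eqref{eq:p2}, $\chi\le c_p\beta$ and $|\log(\chi_{n+1}/\chi_n)|\le2c_p\gamma$.

Test functions belong to $C_b^\infty(\R)$, and $\|\phi\|_k=\max_{j\le k}\|\phi^{(j)}\|_\infty$. For possibly random measures we set
\[
\sd(\mu,\tilde\mu)=\sup_{\|\phi\|_4\le1}\E|\av{\phi,\mu-\tilde\mu}|,\qquad\text{and}\qquad \ell_M=M^{-1/2}\log^2M .
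\]

The noise in round $n$ is described by
\[
\zeta_n[\psi]=\frac1M\sum_i\big(\delta^i_n-p(X^i_n)\big)\psi(X^i_n),\qquad \zeta_n=\zeta_n[1],
\]
so that $\eta_n=\gamma(a_n-\zeta_n)$. We use the Hoeffding--McDiarmid inequality \cite{McD}: if $U$ is a function of independent variables, and changing the $i$-th one changes $U$ by at most $c_i$, then
\begin{equation}\label{eq:McD}
\E e^{s(U-\E U)}\le\exp\Big(\frac{s^2}8\sum_ic_i^2\Big),\qquad s\in\R.
\end{equation}
In particular, $\Prob(|\zeta_n|>x\,|\,\F_n)\le2e^{-2Mx^2}$, and $\E_n|\zeta_n[\psi]|^j\le C_j\|\psi\|_\infty^jM^{-j/2}$.

With $\pi_\eta(x)=\int_0^1p'(x+s\eta)\dd s$, the rule \eqref{eq:M} gives the exact identity
\begin{equation}\label{eq:a}
a_{n+1}=(1-r_n)a_n+r_n\zeta_n,\qquad r_n=\frac\gamma M\sum_i\delta^i_n\pi_{\eta_n}(X^i_n).
\end{equation}
Here $0\le r_n\le\gamma\|p'\|_\infty$ and $c\gamma\chi_n\le\E_nr_n\le C\gamma\chi_n$. Under \eqref{eq:stable}, fix $\vartheta\in(0,1]$ with $(1+\vartheta)\bar\gamma\|p'\|_\infty\le2$. Then $|1-r_n|\le1-\vartheta r_n$. Hence, for every convex nondecreasing $\Psi\ge0$,
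\begin{equation}\label{eq:convex}
\Psi(|a_{n+1}|)\le(1-\vartheta r_n)\Psi(|a_n|)+\vartheta r_n\Psi(|\zeta_n|/\vartheta).
\end{equation}

\section{Kinetic PDE for the reinforcement learning}\label{sec:pde}

The limit has a fast part and a slow part. The fast part is the deterministic recursion obtained by dropping the noise:
\begin{equation}\label{eq:fast}
\av{\phi,\bar\mu_{n+1}}=\av{K_{\bar\eta_n}\phi,\bar\mu_n},\qquad K_\eta\phi=q\phi+p\,\phi(\cdot+\eta),\qquad \bar\eta_n=\gamma\bar a_n,\quad \bar a_n=a[\bar\mu_n].
\end{equation}
The slow part is \eqref{eq:intro}. Its weak form is
\begin{equation}\label{eq:weak}
\frac{\rm d}{{\rm d}t}\av{\phi,f_t}=\av{L_t\phi,f_t},\qquad L_t\phi=p\,(p-\lambda(t))\phi'+D(t)\,p\,(q\phi')',
\end{equation}
with $\lambda(t)=\lambda[f_t]$, $D(t)=D[f_t]$, and
\begin{equation}\label{eq:coef}
D[\mu]=\frac{\gamma\beta[\mu]}{2-\gamma\chi[\mu]},\qquad
\lambda[\mu]=\frac{\av{p^2p'+D[\mu]\,p(qp')',\mu}}{\chi[\mu]}.
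\end{equation}
A solution is a weakly continuous family of probability measures satisfying \eqref{eq:weak} for all test functions. We write $L[\mu]$ for the operator with coefficients \eqref{eq:coef}. The choice of $\lambda$ says that $\av{L[\mu]p,\mu}=0$, so $\av{p,f_t}$ is conserved.

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:p} and \eqref{eq:stable}, and let $T>0$.
\begin{enumerate}
\item[(i)] There is a probability measure $\mu_*$ with $\av{p,\mu_*}=\kappa$ and $\chi[\mu_*]\ge c$ such that
\[
|\bar a_n|+\sd(\bar\mu_n,\mu_*)\le Ce^{-c\gamma n}.
\]
Problem \eqref{eq:weak}--\eqref{eq:coef} has a unique global solution $f$ with $f_0=\mu_*$.
\item[(ii)] For all $0\le n\le T/h$,
\[
\sd\big(\mu_n,\ \bar\mu_n-\mu_*+f_{nh}\big)\le C\ell_M.
\]
\item[(iii)] Let $n_1=\lceil C_1\gamma^{-1}\log M\rceil$, where $C_1$ is a large constant. For $n_1\le n\le T/h$, each of the two differences
\[
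h\sum_{k=n_1}^{n-1}(m_k-M_c+1)-\int_0^{nh}\lambda\dd t,\qquad
h\sum_{k=n_1}^{n-1}\frac{(m_k-M_c)^2}{M}-\int_0^{nh}\frac{2\beta[f_t]}{2-\gamma\chi[f_t]}\dd t
\]
satisfies $\E\min(1,|\cdot|)\le C\ell_M$.
\end{enumerate}
\end{theorem}

For independent initial data the agents are exchangeable, so (ii) is a quantitative form of propagation of chaos \cite{Sznitman}.

\begin{remark}
The terms of \eqref{eq:intro} can be understood as follows. An entrant counts itself in $m_n$, so its expected payoff is $h(Ma_n-q(X^i_n))$. The time average of $Ma_n$ is of order one, and the two terms together give the drift $p(p-\lambda)$. The part of the noise common to all agents is undone by the fast relaxation of $a_n$, which leaves a diffusion proportional to $pq$. The fluctuations of $a_n$ multiply the variance of attendance by $2/(2-\gamma\chi)$.
\end{remark}

\begin{remark}
Part (iii) locates the time-averaged attendance to within a fraction of one agent: it is $M_c-1+\lambda$. The multiplier $\lambda$ is a weighted average of $p+D(qp')'/p'$, and $|(qp')'|\le2c_pqp'$. If $p_{min}>0$ and $\gamma$ is small, then $2c_pD\le p_{min}$, and so $\lambda\in[0,1]$. The attendance then lies in the Nash interval $[M_c-1,M_c]$ used in \cite{BPZ} to define aggregate learning.
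\end{remark}

\section{Existence results}\label{sec:existence}

\subsection{A-priori estimates}

By \eqref{eq:p} and \eqref{eq:stable}, the pair $(\lambda[\mu],D[\mu])$ lies in a fixed box $Q=[-C_0,C_0]\times[0,C_0]$, and $\gamma\beta/2\le D\le C\gamma\beta$. The coefficients are functions of four smooth moments of $\mu$. Since $\lambda$ is bounded, we get for deterministic $\tilde\mu$
\begin{equation}\label{eq:lip}
\E\Big(|\lambda[\mu]-\lambda[\tilde\mu]|+\gamma^{-1}|D[\mu]-D[\tilde\mu]|\Big)\le\frac{C}{\chi[\tilde\mu]}\,\sd(\mu,\tilde\mu).
\end{equation}

We call \eqref{eq:weak}, with prescribed continuous coefficients $(\lambda,D)$ in $Q$, the \emph{linear equation}. Then $L_t$ generates the diffusion
\[
{\rm d}Z=p\,(p-\lambda-Dp')\dd t+\sqrt{2Dpq}\dd W.
\]
The coefficients are bounded with all their $x$-derivatives, because $\log(pq)$ has bounded derivatives. We use the following standard consequence of the differentiability of stochastic flows \cite{Kunita}. The function $u(s)=P_{s,t}\phi=\E[\phi(Z_t)|Z_s=\cdot\,]$ solves $\partial_su+L_su=0$, and $\|P_{s,t}\phi\|_k\le C_k\|\phi\|_k$ for $0\le t-s\le T$.

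Testing with $u$ shows that the linear equation has the unique solution $\av{\phi,f_t}=\av{P_{0,t}\phi,f_0}$, which depends weakly continuously on $f_0$. There is $C_*$ such that $|L_t(pp')|\le C_*pp'$ for all coefficients in $Q$. Hence
\begin{equation}\label{eq:chi}
e^{-C_*|t-s|}\chi[f_s]\le\chi[f_t]\le e^{C_*|t-s|}\chi[f_s].
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $f$ solve the linear equation with a density $f_0\in C_c^\infty$, and let $g=pf$. For smooth $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$,
\[
\frac{\rm d}{{\rm d}t}\int\frac{\Phi(g)}p\dd x=-D\int q\,\Phi''(g)\,|\partial_xg|^2\dd x-\int p'\,\big(g\Phi'(g)-\Phi(g)\big)\dd x .
\]
\end{lemma}

\begin{proof}
Solve $\partial_tg=Dp\,\partial_x(q\,\partial_xg)-p\,\partial_x((p-\lambda)g)$, $g_0=pf_0$, by the Feynman--Kac formula. The coefficients are smooth and bounded, and $g_0$ has compact support. So $g$ and its $x$-derivatives have Gaussian decay, locally uniformly in $t$. As $1/p\le Ce^{c_p|x|}$, the function $g/p$ is a weak solution, and it equals $f$ by uniqueness. Now multiply the equation by $\Phi'(g)/p$ and integrate by parts.
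\end{proof}

\subsection{Main existence result}

\begin{theorem}\label{thm:exist}
For every probability measure $f_0$ on $\R$, problem \eqref{eq:weak}--\eqref{eq:coef} has a unique global solution. On $[0,T]$ its coefficients are Lipschitz, with constant $C/\chi[f_0]$. Moreover,
\begin{equation}\label{eq:beta}
\frac{\rm d}{{\rm d}t}\beta[f_t]\le C\beta[f_t]^2 .
\end{equation}
\end{theorem}

\begin{proof}
Given $(\lambda,D)\in C([0,T];Q)$, solve the linear equation and form $(\lambda[f_t],D[f_t])$. This maps $C([0,T];Q)$ to itself. For two choices of coefficients,
\[
\av{\phi,\tilde f_t-f_t}=\int_0^t\av{(\tilde L_s-L_s)P_{s,t}\phi,\tilde f_s}\dd s,
\]
so $\sd(f_t,\tilde f_t)\le C\int_0^t(|\lambda-\tilde\lambda|+|D-\tilde D|)\dd s$. By \eqref{eq:lip} and \eqref{eq:chi}, an iterate of the map is a contraction. This gives existence and uniqueness. The Lipschitz bound follows from \eqref{eq:lip} and $\sd(f_t,f_s)\le C|t-s|$.

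Finally, $pq=-(p-\lambda)^2+(1-2\lambda)p+\lambda^2$ and $\av{L_tp,f_t}=0$. Thus
\[
\frac{\rm d}{{\rm d}t}\beta=-2\av{pp'(p-\lambda)^2,f_t}-2D\av{p\,(q(p-\lambda)p')',f_t}\le CD\chi\le C\beta^2.\qedhere
\]
\end{proof}

\section{Passage to the limit $M\to\infty$}\label{sec:limit}

\subsection{The initial layer}

\begin{lemma}\label{lem:layer}
The assertions on $\bar\mu_n$ and $\mu_*$ in Theorem \ref{thm:limit}(i) hold, and for all $n$
\[
d_n:=\sup_{\|\phi\|_1\le1}\E|\av{\phi,\mu_n-\bar\mu_n}|\le C(1+\gamma n)^2M^{-1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $\sum_n|\bar\eta_n|\le C$.

As in \eqref{eq:a}, $\bar a_{n+1}=(1-\bar r_n)\bar a_n$, where $\bar r_n=\gamma\av{p\pi_{\bar\eta_n},\bar\mu_n}$ is comparable to $\gamma\chi[\bar\mu_n]$. In particular $|\bar a_{n+1}|\le(1-\vartheta\bar r_n)|\bar a_n|$.

Consider a run of rounds in which $\pm\bar a_n>0$, starting from a measure supported in $[-R,R]$. During the run,
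\[
\av{e^{\mp x},\bar\mu_{n+1}}=\av{e^{\mp x},\bar\mu_n}-(1-e^{-|\bar\eta_n|})\av{pe^{\mp x},\bar\mu_n}.
\]
Since $\pm\bar a_n>0$ and $\kappa$ stays away from $p_{min}$ and $1$, a fixed positive mass lies in a fixed half-line $\{\pm x\le x_1\}$. For the upper sign the support also stays in $[-R,\infty)$. In both cases $\av{pe^{\mp x},\bar\mu_n}\ge c(R)$, so the sum of $|\bar\eta_n|$ over the run is at most $C(R)$. The support grows by at most this sum. Hence the sum over the first $j$ runs is at most $C(j)$.

A change of sign from round $k$ to round $k+1$ requires $\bar r_k>1$. So at the $j$-th change we have $\chi[\bar\mu_k]\ge c$ and $|\bar a_k|\le(1-\vartheta)^{j-1}$. As long as $\sum_{k\le l<n}|\bar\eta_l|\le1$, we still have $\chi[\bar\mu_n]\ge c'$, and therefore $|\bar\eta_n|\le C(|\bar a_n|-|\bar a_{n+1}|)$. If $j$ is a large constant, induction gives $\sum_{n\ge k}|\bar\eta_n|\le C|\bar a_k|\le1$. This proves the claim.

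It follows that all the $\bar\mu_n$ are supported in a fixed interval. So $\chi[\bar\mu_n]\ge c$ and $|\bar a_n|\le e^{-c\gamma n}$. Since $|\av{\phi,\bar\mu_{n+1}-\bar\mu_n}|\le\|\phi\|_1|\bar\eta_n|$, the measures converge at the stated rate.

\emph{Step 2.} Let $b_n=\E|a_n-\bar a_n|\le Cd_n$. Then $d_0\le M^{-1/2}$ and $\E|\eta_n-\bar\eta_n|\le\gamma(b_n+M^{-1/2})$. In
\[
\av\phi_{n+1}=\av\phi_n+\frac1M\sum_i\delta^i_n\big(\phi(X^i_n+\eta_n)-\phi(X^i_n)\big),
\]
replace first $\eta_n$ by $\bar\eta_n$, and then $\delta^i_n$ by $p(X^i_n)$. As $\|K_\eta\phi\|_1\le(1+C|\eta|)\|\phi\|_1$, we get
\[
d_{n+1}\le(1+C|\bar\eta_n|)d_n+C\gamma(b_n+M^{-1/2}).
\]
The same replacements give $\E|r_n-\bar r_n|\le C\gamma(d_n+M^{-1/2})$. From
\[
a_{n+1}-\bar a_{n+1}=(1-r_n)(a_n-\bar a_n)-(r_n-\bar r_n)\bar a_n+r_n\zeta_n
\]
we then obtain $b_{n+1}\le b_n+C|\bar\eta_n|d_n+C\gamma M^{-1/2}$. With $s_n=1+\gamma n$, the two recursions yield
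\[
d_n\le Cs_n^2M^{-1/2}+Cs_n\sum_{k<n}|\bar\eta_k|\,d_k .
\]
Since $\sum_k|\bar\eta_k|s_k^2\le C$, Gronwall's lemma for $d_n/s_n^2$ finishes the proof.
\end{proof}

\subsection{Elimination of the fast variable}

In this subsection and the next, the $X^i_0$ need not lie in $[-R_0,R_0]$. Let $N=\lfloor T/h\rfloor$, so that $\gamma N\le TM$. Fix $\chi_\flat>0$, on which constants may now depend, and let $\sigma=\inf\{n:\chi_n<\chi_\flat\}$.

Let $\Psi_*$ be a deterministic bound for $\E_n\Psi(|\zeta_n|/\vartheta)$. For $n<\sigma$ we have $\E_nr_n\ge c\gamma$, so \eqref{eq:convex} gives
\begin{equation}\label{eq:moments}
\E\big[\Psi(|a_n|);\,n\le\sigma\big]\le e^{-c\gamma n}\,\E\Psi(|a_0|)+C\Psi_* .
\end{equation}
For $\Psi(x)=x^j$ we can take $\Psi_*=C_jM^{-j/2}$. Also, \eqref{eq:convex} gives $a_{n+1}^4\le a_n^4+C\gamma\zeta_n^4$. Hence, without any stopping,
\begin{equation}\label{eq:max}
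\E\max_{n\le N}a_n^4\le\E a_0^4+C/M .
\end{equation}

The next lemma is the core of the derivation.

\begin{lemma}\label{lem:corr}
Let $\nu,\nu'\in[0,1]$. Let $u_0,\dots,u_N$ be deterministic test functions with $\|u_n\|_3\le C$ and $\|u_{n+1}-u_n\|_2\le Ch$. Set
\begin{align*}
S_n={}&\av{u_n}_n-\av{u_0}_0-\sum_{k<n}\av{u_{k+1}-u_k+hL[\mu_k]u_k}_k\\
&+\nu\sum_{k<n}\big(\eta_k-h(1-\lambda_k)\big)+\frac{\nu'}{\gamma}\sum_{k<n}\big(\eta_k^2-2hD_k\big).
\end{align*}
There is a random variable $Y\ge0$ with $\E Y\le C(\E|a_0|+M^{-1/2})$ such that $|S_n|\le C|a_n|+Y$ for all $n\le\min(N,\sigma)$.
\end{lemma}

\begin{proof}
By conditioning we may take $X_0$ deterministic. Consider a round $n<\sigma$. We drop the index $n$ and write $\Delta$ for increments over this round.

Put $\rho=|a|+M^{-1/2}$, so that $h\le\gamma\rho^2$. For $\F_n$-measurable $z$, we write $U=\OO(z)$ if $\E_n|U|^j\le C_jz^j$ for all $j$. By H\"older's inequality these bounds multiply. We have $\zeta[\psi]=\OO(\rho)$ for bounded $\psi$, and $\eta=\OO(\gamma\rho)$. Taylor's formula gives
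\begin{align}
\Delta\av\psi&=\eta\av{p\psi'}+\OO(\gamma\rho^2)&&\text{if }\|\psi\|_2\le C,\label{eq:T0}\\
\Delta\av\psi&=\eta\av{p\psi'}+\eta\,\zeta[\psi']+\tfrac12\eta^2\av{p\psi''}+\OO(\gamma\rho^3)&&\text{if }\|\psi\|_3\le C.\label{eq:T1}
\end{align}

\emph{Step 1.} The corrector. Suppose first that $u_n=\phi$ for all $n$. Define
\begin{gather*}
G=\frac{\av{p\phi'}+\nu}{\chi},\qquad \psi=\phi-Gp,\qquad J=\av{p(p\psi')'},\\
H=\frac{\frac\gamma2\av{p\psi''}+(\chi^{-1}-\gamma)J+\nu'}{\chi(2-\gamma\chi)} .
\end{gather*}
Then $\av{p\psi'}=-\nu$. Both $G$ and $H$ are smooth functions of finitely many moments of $\mu_n$. Since $\chi_{n+1}\ge c\chi_\flat$, they are bounded at rounds $n$ and $n+1$, and $|\Delta H|\le C|\eta|$. Let
\[
V_n=S_n+a_nG_n+a_n^2H_n .
\]
We claim that
\begin{equation}\label{eq:V}
\Delta V=\OO(\gamma\rho^2),\qquad |\E_n\Delta V|\le C\gamma\rho^3 .
\end{equation}

\emph{Step 2.} Increments. In what follows $\psi$ is frozen at round $n$. By \eqref{eq:T1},
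\begin{equation}\label{eq:i1}
\Delta\av\phi+G\Delta a+\nu\eta=\Delta\av\psi+\nu\eta=\eta\,\zeta[\psi']+\tfrac12\eta^2\av{p\psi''}+\OO(\gamma\rho^3).
\end{equation}
By \eqref{eq:T0}, $a_{n+1}=a-\eta\chi+\OO(\gamma\rho^2)$ and
\[
\Delta G=\frac{\Delta\av{p\psi'}}{\chi_{n+1}}=\frac{\eta J}\chi+\OO(\gamma\rho^2).
\]
Therefore
\begin{align}
a_{n+1}\Delta G&=(a\eta/\chi-\eta^2)J+\OO(\gamma\rho^3),\label{eq:i2}\\
\Delta(a^2H)&=(-2a\eta\chi+\eta^2\chi^2)H+\OO(\gamma\rho^3).\label{eq:i3}
\end{align}
The increment $\Delta V$ is the sum of \eqref{eq:i1}, \eqref{eq:i2}, \eqref{eq:i3} and
\begin{equation}\label{eq:i4}
-h\av{L[\mu]\phi}-\nu h(1-\lambda)+\nu'(\eta^2-2hD)/\gamma .
\end{equation}
Each of these is $\OO(\gamma\rho^2)$, which is the first half of \eqref{eq:V}.

\emph{Step 3.} Cancellation. Put $w=\gamma a^2-h\chi D$. Using $(2-\gamma\chi)D=\gamma\beta$, we find
\[
\E_n[a\eta]=h\chi D+w,\qquad \E_n\eta^2=\gamma^2a^2+\gamma h\beta=2hD+\gamma w,\qquad \E_n\big[\eta\,\zeta[\psi']\big]=-h\av{pq\psi'}.
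\]
In $\E_n\Delta V$ the coefficient of $w$ is thus
\[
\tfrac\gamma2\av{p\psi''}+(\chi^{-1}-\gamma)J-\chi(2-\gamma\chi)H+\nu',
\]
which is zero by the choice of $H$. The other terms of \eqref{eq:i1}--\eqref{eq:i3} add up to $h$ times
\begin{align*}
-\av{pq\psi'}+D\av{p\psi''}-DJ&=\av{-pq\psi'+Dp(q\psi')'}\\
&=\av{L[\mu]\psi}-(1-\lambda)\av{p\psi'}=\av{L[\mu]\phi}+\nu(1-\lambda).
\end{align*}
The last equality uses $\av{L[\mu]p}=0$. This cancels the rest of \eqref{eq:i4} and proves \eqref{eq:V}.

If $u_n$ depends on $n$, define $G_n$ and $H_n$ with $\phi=u_n$. Replacing $u_n$ by $u_{n+1}$ at round $n+1$ changes $G$ and $H$ by at most $Ch$. Moreover,
\[
\av{u_{n+1}-u_n}_{n+1}-\av{u_{n+1}-u_n}_n=\OO(h\rho).
\]
The new terms in $\Delta V$ are therefore $\OO(h\rho)=\OO(\gamma\rho^3)$, and \eqref{eq:V} still holds.

\emph{Step 4.} Summation. By \eqref{eq:moments}, for $j=3,4$,
\[
\E\sum_{n<\min(N,\sigma)}\gamma\rho_n^j\le C\big(|a_0|^j+M^{1-j/2}\big).
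\]
Split the stopped process $V$ into its initial value, a predictable part and a martingale. We have $|V_0|\le C|a_0|$. The case $j=3$ bounds the predictable part. The case $j=4$ and Doob's inequality bound the martingale. Hence
\[
Y=\max_{n\le\min(N,\sigma)}|V_n|
\]
has the required expectation.
\end{proof}

\subsection{Stability of the slow dynamics}

\begin{proposition}\label{prop:slow}
Let $X_0$ be arbitrary. Let $f$ solve \eqref{eq:weak}--\eqref{eq:coef} with deterministic $f_0$, and suppose that $\chi[f_0]\ge\chi_*>0$. Put
\[
e_0=M^{-1/2}+\E|a_0|+\sd(\mu_0,f_0),\qquad \chi_\flat=\tfrac14e^{-C_*T}\chi_* .
\]
Then, with $C$ depending also on $\chi_*$,
\[
\Prob(\sigma\le N)\le Ce_0,\qquad \max_{n\le N}\sd(\mu_n,f_{nh})\le Ce_0 .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:corr} with $\nu=\nu'=0$ and $u_n=e^{C_*nh}pp'$. Then $u_{k+1}-u_k+hL[\mu_k]u_k\ge0$. So on $\{\sigma\le N\}$,
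\[
\tfrac14\chi_*\ge\av{u_\sigma}_\sigma\ge\chi_0-C|a_\sigma|-Y .
\]
This forces $\chi_0\le\chi_*/2$, or $Y\ge c$, or $\max_{n\le N}|a_n|\ge c$. By Markov's inequality and \eqref{eq:max}, each of these events has probability at most $Ce_0$.

Next fix $n\le N$ and $\|\phi\|_4\le1$. Let $u_k=P_{kh,nh}\phi$ for $k\le n$, where $P$ is built from the coefficients of $f$, and let $u_k=\phi$ for $k>n$. These functions satisfy the assumptions of Lemma \ref{lem:corr}, and $\av{u_0,f_0}=\av{\phi,f_{nh}}$. The coefficients are Lipschitz in time, so for $k<n$
\[
\|u_{k+1}-u_k+hL[f_{kh}]u_k\|_\infty\le Ch^2.
\]
By \eqref{eq:lip} and \eqref{eq:chi},
\[
\E|\av{(L[\mu_k]-L[f_{kh}])u_k}_k|\le C\,\sd(\mu_k,f_{kh}).
\]
On $\{n\le\sigma\}$ use Lemma \ref{lem:corr} and \eqref{eq:moments}. On the complement use $|\av{\phi,\mu_n-f_{nh}}|\le2$. This gives
\[
\sd(\mu_n,f_{nh})\le Ce_0+Ch\sum_{k<n}\sd(\mu_k,f_{kh}),
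\]
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Part (i) follows from Lemma \ref{lem:layer} and Theorem \ref{thm:exist}. Choose $C_1$ so that $|\bar a_n|+\sd(\bar\mu_n,\mu_*)\le C/M$ for $n\ge n_1$. Note that $n_1h\le CM^{-1}\log M$, and that $\sd(f_t,f_s)\le C|t-s|$.

For $n\le n_1$, part (ii) follows from Lemma \ref{lem:layer}. For $n\ge n_1$, apply Proposition \ref{prop:slow} to the process started at round $n_1$, with $f_0=\mu_*$. By Lemma \ref{lem:layer}, $e_0\le C\ell_M$.

For (iii), apply Lemma \ref{lem:corr} to the same process with $u_n=0$ and $(\nu,\nu')=(1,0)$ or $(0,1)$. Here $\eta_k^2/\gamma=h(m_k-M_c)^2/M$. The event $\{\sigma\le N\}$ has probability at most $C\ell_M$. By \eqref{eq:lip} and (ii), we may replace $\lambda_k$ and $D_k/\gamma$ by their values at $f_{kh}$, and then the sums by integrals.
\end{proof}

\section{Long-time behavior}\label{sec:long}

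In this section and the next, $\gamma\ge\underline\gamma>0$, and constants may depend on $\underline\gamma$. All limits as $M\to\infty$ are uniform in $\gamma$, $\kappa$ and the initial data.

\begin{theorem}\label{thm:long}
Assume \eqref{eq:p} and \eqref{eq:stable}.
\begin{enumerate}
\item[(i)] (Aggregate learning.) For every $n\ge0$,
\[
\E\Big|\frac{m_n}M-\kappa+\bar a_n\Big|\le C\ell_M,\qquad\text{where }|\bar a_n|\le e^{-c\gamma n}.
\]
\item[(ii)] (Sorting.) For every $R>0$,
\[
\lim_{T\to\infty}\ \limsup_{M\to\infty}\ \sup_{n\ge T/h}\E\,\mu_n([-R,R])=0 .
\]
\item[(iii)] For every continuous $\phi$ with finite limits at $\pm\infty$,
\[
\lim_{M\to\infty}\ \sup_{n\ge0}\E\big|\av{\phi,\mu_n-(\bar\mu_n-\mu_*+f_{nh})}\big|=0 .
\]
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first says that the PDE sorts at a rate independent of its initial data.

\begin{lemma}\label{lem:universal}
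Let $\omega(t)$ be the supremum of $\chi[f_t]$ over all solutions of \eqref{eq:weak}--\eqref{eq:coef} and all $\gamma\in[\underline\gamma,\bar\gamma]$. Then $\omega(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} An ancient solution. If the lemma fails, there are solutions $f^k$ on $[-t_k,0]$, with $t_k\to\infty$, such that $\chi[f^k_0]\ge c>0$. By \eqref{eq:chi} and Theorem \ref{thm:exist}, their coefficients are uniformly Lipschitz on bounded intervals. By \eqref{eq:beta}, $1/\beta[f^k_t]\le C(1+|t|)$.

Along a subsequence, the coefficients converge locally uniformly to a pair $(\lambda,D)$, and $f^k_t\to f_t$ vaguely for each $t\le0$. Then $D(t)\ge c/(1+|t|)$, so
\begin{equation}\label{eq:Dinf}
\int_{-\infty}^0D\dd t=\infty .
\end{equation}
The limit satisfies the linear equation for $\phi\in C_c^\infty$. By a cutoff, it does so for all test functions. Its mass is therefore constant.

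The functions $pp'$, $p^2p'$ and $p(qp')'$ vanish at infinity. Hence $\chi[f_0]>0$ and $\av{L_tp,f_t}=0$. After normalizing the mass, we have a probability solution of the linear equation on $(-\infty,0]$ for which $\av{q,f_t}$ is a positive constant. Call this constant $5\alpha$.

\emph{Step 2.} Dissipation. Choose $x_1$ with $q(x_1)\le\alpha$. Then $f_t((-\infty,x_1))\ge4\alpha$ for all $t$. Choose $R$ with $f_0((-R,R))>1-\alpha$, and $\e>0$ with $\e\int_{-R}^Rp^{-1}\dd x\le\alpha$.

Fix $T$, and approximate $f_{-T}$ weakly by probability densities in $C_c^\infty$. Let $f^{(j)}$ be the corresponding solutions of the linear equation, and let $g=pf^{(j)}$. Then $f^{(j)}_t\to f_t$ weakly for each $t\in[-T,0]$. Take $\Phi(g)=g^2/(g+\e)$ and set
\[
\mathcal H_j(t)=1-\int\frac{\Phi(g)}p\dd x=\int\frac{\e}{g+\e}\,f^{(j)}_t\dd x\ge0 .
\]
By Lemma \ref{lem:entropy} and convexity,
\[
\mathcal H_j'\ge D\int q\,\Phi''(g)|\partial_xg|^2\dd x\ge0,\qquad \Phi''(g)=\frac{2\e^2}{(g+\e)^3}.
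\]
For large $j$, the choice of $R$ and $\e$ gives $\mathcal H_j(t)\le\mathcal H_j(0)\le2\alpha$.

For each $t$ and large $j$, we have $f^{(j)}_t((-\infty,x_1))>3\alpha$. If $g\le\e/2$ on $(-\infty,x_1)$, this would give $\mathcal H_j(t)>2\alpha$. So there is an interval in $(-\infty,x_1)$ on which $g$ passes from $\e/4$ to $\e/2$ while staying between these values. Its length is at most $4/\e$, since $\int g\le1$. The Cauchy--Schwarz inequality gives
\[
\int q\,\Phi''(g)|\partial_xg|^2\dd x\ge c\,q(x_1)\e^2 .
\]
By Fatou's lemma, $c\,q(x_1)\e^2\int_{-T}^0D\dd t\le2\alpha$. Since $T$ is arbitrary, this contradicts \eqref{eq:Dinf}.
\end{proof}

When $\chi_n$ is small, \eqref{eq:a} gives almost no restoring force. The second lemma shows that, even then, $a_n$ makes no long excursions. For $k<n$ let
\begin{align*}
\mathcal A^\pm_{k,n}&=\{\pm a_k\le\ell,\ \ \pm a_j>\ell\text{ for }k<j\le n,\ \ \pm a_n>2\ell\},\\
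\mathcal A^\pm_n&=\{\pm a_j>\ell\text{ for }0\le j\le n\}.
\end{align*}

\begin{lemma}\label{lem:exc}
Let $M$ be large and $M^{-1/2}\le\ell\le1$. Condition \eqref{eq:stable} is not needed. With $s=n-k$,
\[
\Prob(\mathcal A^\pm_{k,n})\le C\ell^{-1}\big(s^{-3}+\exp(-c\ell^2s^{1/2})\big).
\]
The same bound holds for $\Prob(\mathcal A^\pm_n)$, with $s=n\ge1$.
\end{lemma}

\begin{proof}
On $\mathcal A^\pm_{k,n}$ we have $\pm(a_n-a_k)>\ell$. So at least $\ell M/2$ agents satisfy
\[
\pm\big(p(X^i_k)-p(X^i_n)\big)\ge\ell/2 .
\]
At the cost of a factor $2/\ell$, it suffices to bound the probability that this happens, together with $\mathcal A^\pm_{k,n}$, for one given agent $i$.

For the upper sign let $x_*=X^i_k$. For the lower sign define $x_*$ by $p(x_*)=p(X^i_k)+\ell/2$. We may restrict to the $\F_k$-measurable event that $x_*$ exists and $p(x_*)\ge\ell/2$. With $\theta=6c_p$, define for $j>k$
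\[
Z_j=\exp\big(\mp\theta(X^i_j-x_*)\big)\,\mathbf 1\{\pm a_l>\ell\text{ for }k<l<j\}.
\]
Then $Z_{k+1}\le C$, and the event in question implies $Z_n\ge1$.

If $\pm a_j>\ell$, then \eqref{eq:McD} gives
\[
\E_j\big[e^{\mp\theta\eta_j}\,\big|\,\delta^i_j=1\big]\le\exp\Big(-\theta\gamma\big(\ell-M^{-1}\big)+\frac{\theta^2\gamma^2}{8M}\Big)\le1-c\ell .
\]
Hence $\E_jZ_{j+1}\le(1-c\ell\,p(X^i_j))Z_j$, and $Z$ is a nonnegative supermartingale.

Suppose that $X^i_j\le x_*-(\log s)/(2c_p)$ for some $j\in(k,n]$. For the upper sign, $Z$ then reaches $s^3$. For the lower sign, it climbs from at most $s^{-3}$ to at least $1$. By optional stopping, either has probability at most $Cs^{-3}$.

Otherwise $p(X^i_j)\ge\frac12\ell s^{-1/2}$ throughout, by \eqref{eq:p2}. The probability that this holds and $Z_n\ge1$ is at most $C(1-c\ell^2s^{-1/2})^{s-1}$. This proves the first bound.

On $\mathcal A^\pm_n$, a fixed fraction of the agents satisfy $\pm X^i_n\le x_1$ for a constant $x_1$. Repeat the argument with $k=0$ and $x_*=\pm x_1$, using $|X^i_0|\le R_0$.
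\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We may assume that $M$ is large. Let $\ell=\ell_M$ and $n_2=2n_1$.

\emph{Step 1.} Entering the band $|a_n|\le\ell$. Since $m_n/M-\kappa=\zeta_n-a_n$, Lemma \ref{lem:layer} gives (i) for $n\le n_2$.

Start the process at round $n_1$, and apply Proposition \ref{prop:slow} with $T=1$ and $f_0=\mu_*$. Then apply \eqref{eq:moments} with $\Psi(x)=(x-\ell/2)_+$, for which $\Psi_*\le C/M$. If $C_1$ is large enough, we get
\[
\Prob(|a_{n_2}|>\ell)\le C\ell+\frac{C}{M\ell}\le C\ell .
\]

\emph{Step 2.} Staying near it. Fix $n>n_2$, and let $I$ be the set of rounds between $\max(n_2,n-M^4)$ and $n$. Outside an event of probability $C\ell$, we have $|a_{n_2}|\le\ell$, and $|\zeta_j|\le\vartheta\ell$ for all $j\in I$. By \eqref{eq:convex}, we then have on $I$
\begin{equation}\label{eq:good}
(|a_{j+1}|-\ell)_+\le(1-\vartheta r_j)(|a_j|-\ell)_+ .
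\end{equation}
Suppose in addition that $|a_n|>2\ell$. Then $|a_j|>2\ell$ on all of $I$. So $n_2\notin I$, and $I$ has length $M^4$.

By \eqref{eq:a}, a change of sign of $a_j$ within $I$ requires $r_j\ge2/3$. By \eqref{eq:good}, there are at most $C\log M$ such changes. Thus the sign is constant on a subinterval of length $M^3$, ending at some $n'\in I$. Going back to the last round at which $\pm a_k\le\ell$, we see that $\mathcal A^\pm_{k,n'}$ occurs for one of the signs and some $k\le n'-M^3$.

For $s\ge M^3$ we have $\ell^2s^{1/2}\ge s^{1/6}$. By Lemma \ref{lem:exc}, the union of these events has probability at most
\[
CM^4\,\ell^{-1}\sum_{s\ge M^3}s^{-3}\le C/M.
\]
Hence $\E|a_n|\le C\ell$ for all $n\ge n_2$, which proves (i).

\emph{Step 3.} Sorting. Given $\e>0$, choose $T$ with $\omega(t)\le\e$ for $t\ge T$, and put $\chi_*=\e e^{-C_*(T+1)}$. Let $n\ge(T+1)/h$ and $k=n-\lceil T/h\rceil$, so that $k\ge n_2$. Let $\tau$ be the first round $j\ge k$ with $\chi_j\ge\chi_*$. If $\tau>n$, then $\chi_n\le\e$.

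On $\{\tau\le n\}$, condition on $\F_\tau$ and apply Proposition \ref{prop:slow} to the solution $\tilde f$ with $\tilde f_0=\mu_\tau$. This gives
\[
\E[\chi_n|\F_\tau]\le\chi[\tilde f_{(n-\tau)h}]+C_\e\big(M^{-1/2}+|a_\tau|\big).
\]
If $\tau=k$, the first term on the right is at most $\e$, by the choice of $T$. If $\tau>k$, then $\chi_\tau\le C\chi_*$, and that term is at most $C\e$, by \eqref{eq:chi}. By \eqref{eq:max} and Step 2, $\E\max_{k\le j\le n}|a_j|\to0$ as $M\to\infty$, uniformly in $n$. Therefore
\[
\limsup_{M\to\infty}\ \sup_{n\ge(T+1)/h}\E\chi_n\le C\e,
\]
with $C$ independent of $\e$. This proves (ii).

\emph{Step 4.} Uniform convergence. Choose constants $A,B$ such that $\phi-A-Bp$ vanishes at $\pm\infty$. For each $\e>0$ we have $|\phi-A-Bp|\le\e+C_\e\,pp'$. Hence
\[
\E|\av{\phi,\mu_n-f_{nh}}|\le|B|\,\E|a_n|+2\e+C_\e\big(\E\chi_n+\omega(nh)\big).
\]
Together with Steps 2 and 3 and Theorem \ref{thm:limit}(i), this controls the rounds $n\ge T/h$ for large $T$. For $n\le T/h$, approximate $\phi$ uniformly by test functions and use Theorem \ref{thm:limit}(ii).
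\end{proof}

\section{Arbitrary learning rates}\label{sec:all}

We now drop \eqref{eq:stable}.

\begin{theorem}\label{thm:all}
Assume \eqref{eq:p}, and let $0<\underline\gamma\le\gamma\le\bar\gamma<\infty$. For every $N\ge1$,
\begin{equation}\label{eq:budget}
\sum_{n=1}^N\E\big(M\chi_na_n^2+\chi_n^3\big)\le CM\log(MN)+CNM^{-1/2}.
\end{equation}
Consequently, as $M\to\infty$, for every $R>0$,
\begin{align*}
\frac1N\sum_{n=1}^N\E\Big|\frac{m_n}M-\kappa\Big|&\to0&&\text{whenever }\frac N{\log M}\to\infty,\\
\frac1N\sum_{n=1}^N\E\,\mu_n([-R,R])&\to0&&\text{whenever }\frac N{M\log M}\to\infty.
\end{align*}
\end{theorem}

For $x\in\R^M$ and $\delta\in\{0,1\}^M$, let $\Pi(x,\delta)=\prod_ip(x_i)^{\delta_i}q(x_i)^{1-\delta_i}$. The \emph{reversed step} from $x$ draws $\delta$ from $\Pi(x,\cdot)$ and moves to $\hat x=x-\eta\delta$, where $\eta=h(M_c-\sum_i\delta_i)$. It is the rule \eqref{eq:M} with $-h$ in place of $h$, and it drives the market away from its capacity.

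\begin{lemma}\label{lem:reverse}
Let $a,\chi$ correspond to $x$, and $\hat a$ to $\hat x$. There are constants $\theta,c,C>0$ such that, for all $x\in\R^M$,
\[
\E\exp\big(-\theta M(\hat a^2-a^2)\big)\le\exp\big(-c(M\chi a^2+\chi^3)+CM^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $U=\hat a-a=M^{-1}\sum_i\delta_i(p(x_i)-p(x_i-\eta))$. By the Cauchy--Schwarz inequality, the left side is at most
\[
\big(\E e^{-4\theta MaU}\big)^{1/2}\big(\E e^{-2\theta MU^2}\big)^{1/2}.
\]

Given $\delta_i=1$, the variable $\eta-\gamma a$ has mean and second moment of size at most $C/M$. By Taylor's formula and \eqref{eq:p2},
\[
\Big|\E\big[p(x_i)-p(x_i-\eta)\,\big|\,\delta_i=1\big]-\big(p(x_i)-p(x_i-\gamma a)\big)\Big|\le Cp'(x_i)/M .
\]
Hence $a\,\E U\ge2c\chi a^2-C\chi|a|/M\ge c\chi a^2-CM^{-2}$.

Changing $\delta_i$ changes $U$ by at most $CM^{-1}(p'(x_i)+M^{-1}\sum_jp'(x_j))$. Since $p'^2\le c_ppp'$, the squares of these bounds sum to at most $C\chi/M$. By \eqref{eq:McD}, for small $\theta$,
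\[
\E e^{-4\theta MaU}\le\exp\big((-4c\theta+C\theta^2)M\chi a^2+C/M\big)\le\exp\big(-c\theta M\chi a^2+C/M\big).
\]
If $Ma^2\ge1$, then $M\chi a^2\ge c\chi^3$, and we are done.

If $Ma^2\le1$, the expansion used in \eqref{eq:T0} gives $\E|U-\gamma\chi(a-\zeta)|\le C/M$, where $\zeta=M^{-1}\sum_i(\delta_i-p(x_i))$. Let $b=2\sqrt\theta\,\gamma\chi$, which is at most $1$ for small $\theta$. Then
\[
\E e^{-2\theta MU^2}\le\E e^{-b^2M(a-\zeta)^2/2}+CM^{-1/2}\le\E|\varphi(b\xi)|+CM^{-1/2}.
\]
Here $\xi$ is a standard Gaussian variable, and $\varphi$ is the characteristic function of $\sqrt M\zeta$. For $|t|\le1$,
\[
|\varphi(t)|^2=\prod_i\Big(1-2p(x_i)q(x_i)\big(1-\cos(t/\sqrt M)\big)\Big)\le e^{-ct^2\beta}.
\]
So $\E|\varphi(b\xi)|\le1-cb^2\beta\le1-c\chi^3$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{Step 1.} Time reversal. Condition on $X_0$. Agents who stay out do not move, so
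\[
\frac{\Pi(X_n,\delta_n)}{\Pi(X_{n+1},\delta_n)}=\prod_i\frac{p(X^i_n)}{p(X^i_{n+1})}.
\]
The probability of an action sequence $\delta_0,\dots,\delta_{N-1}$ is therefore
\[
e^{\mathcal E}\prod_{n<N}\Pi(X_{n+1},\delta_n),\qquad \mathcal E=\sum_i\log\frac{p(X^i_0)}{p(X^i_N)} .
\]
The product is the probability that the reversed chain, started at $X_N$, retraces the path. With the constants of Lemma \ref{lem:reverse}, put
\[
\Theta_n=-\theta M(a_n^2-a_{n+1}^2)+c\big(M\chi_{n+1}a_{n+1}^2+\chi_{n+1}^3\big)-CM^{-1/2}.
\]
This is a function of $(X_{n+1},\delta_n)$, and the lemma says that $\sum_\delta\Pi(x,\delta)e^{\Theta(x,\delta)}\le1$ for all $x$.

Group the paths according to their endpoint. For each endpoint, enlarge the sum to all reversed paths, and sum successively over $\delta_0,\delta_1,\dots,\delta_{N-1}$. This shows that $\E\exp(\sum_{n<N}\Theta_n-\mathcal E)$ is at most the number of possible values of $X_N$.

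Each $X^i_N-X^i_0$ has the form $h(M_cj-l)$, with integers $0\le j\le N$ and $0\le l\le MN$. So that number is at most $(MN+1)^{2M}$. By Jensen's inequality,
\[
\sum_{n<N}\E\Theta_n\le\E\mathcal E+2M\log(MN+1).
\]
By \eqref{eq:p2}, $\E_n[1/p(X^i_{n+1})]\le1/p(X^i_n)+C$. Another use of Jensen's inequality gives $\E\mathcal E\le M\log(1+CN)$. The first terms of the $\Theta_n$ telescope to at least $-\theta M$. This proves \eqref{eq:budget}.

The sorting statement follows from \eqref{eq:budget} and H\"older's inequality, because $\mu_n([-R,R])\le C_R\chi_n$.

\emph{Step 2.} Aggregate learning. By \eqref{eq:a},
\[
\E|a_{j+1}-a_j|\le C\big(\E\chi_ja_j^2\big)^{1/2}+CM^{-1/2}.
\]
By \eqref{eq:budget}, the average of this quantity over $j\le N$ tends to zero when $M\to\infty$ and $N/\log M\to\infty$.

Fix $\ell\in(0,1)$ and an integer $W$. Suppose that $n\ge W$ and $\pm a_n>2\ell$. Looking at the last round $k$ with $\pm a_k\le\ell$, we see that one of three things happens:
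\begin{itemize}
\item there is no such round, and $\mathcal A^\pm_n$ occurs;
\item $k\le n-W$, and $\mathcal A^\pm_{k,n}$ occurs;
\item $k>n-W$, and $\sum_{j=n-W}^{n-1}|a_{j+1}-a_j|>\ell$.
\end{itemize}
By Lemma \ref{lem:exc} and Markov's inequality,
\[
\Prob(|a_n|>2\ell)\le C_\ell W^{-2}+\ell^{-1}\sum_{j=n-W}^{n-1}\E|a_{j+1}-a_j| .
\]
Average over $n\le N$. Then let $M\to\infty$, $W\to\infty$ and $\ell\to0$, in this order. Since $\E|m_n/M-\kappa+a_n|\le M^{-1/2}$, the proof is complete.
\end{proof}

\section{Time scales and the molecular chaos closure}\label{sec:scales}

Assume \eqref{eq:stable} again. Since $|a_{n+1}-a_n|\le\gamma\|p'\|_\infty$, aggregate learning from $a_0\ne0$ needs of order $1/(hM)$ rounds at least. By Theorem \ref{thm:limit} and \eqref{eq:chi}, sorting needs of order $1/h$ rounds at least. For fixed $\gamma$, Theorem \ref{thm:long} gives the matching upper bounds.

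The sorting time $1/(h^2M)=1/(\gamma h)$ proposed in \cite{P,BPZ} has the same order when $\gamma$ is fixed, but is much longer when $\gamma$ is small. We show that the game follows the shorter scale. In the time $t=nh$, the closed equation of \cite{BPZ} reads
\begin{equation}\label{eq:closure}
\partial_tF+A(t)\,\partial_x(pF)=B(t)\,\partial^2_{xx}(pF),
\end{equation}
where
\[
A=M_c-1-(M-1)\av{p,F},\qquad B=\frac h2\Big(A^2+(M-1)\av{p,F}\av{q,F}\Big).
\]
It is meant to describe the one-particle distribution $\E\mu_n$.

\begin{proposition}\label{prop:closure}
Let $f_0\in C_c^\infty$ be a probability density, let $M_c=M\av{p,f_0}$, and let the $X^i_0$ be independent with law $f_0$. Let $F$ solve \eqref{eq:closure} with $F_0=f_0$. For $T\ge1$, $N=\lfloor T/h\rfloor$, and $\gamma\le\bar\gamma$ with $c_p\gamma<1$,
\[
\frac1N\sum_{n<N}\E\chi_n\le\Big(\frac1T\int pf_0^2\dd x\Big)^{1/2}+C\ell_M,\qquad
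\sup_{t\le T}\sd(F_t,f_0)\le C\big(\gamma+M^{-1}\big).
\]
Here $C$ depends on $T$ and $f_0$, but not on $\gamma$ or $M$. Consequently, for some $T$ and every sufficiently small fixed $\gamma$,
\[
\liminf_{M\to\infty}\ \max_{n\le T/h}\big|\av{pp',\,\E\mu_n-F_{nh}}\big|\ge\tfrac12\chi[f_0]>0 .
\]
\end{proposition}

\begin{proof}
Here $\bar\mu_n=\mu_*=f_0$. Let $g=pf$. Since $\int p'\le1$, we have $\chi[f_t]^2\le\int p'g^2\dd x$. Lemma \ref{lem:entropy} with $\Phi(g)=g^2$ gives
\[
\int_0^\infty\chi[f_t]^2\dd t\le\int pf_0^2\dd x .
\]
The first estimate now follows from Theorem \ref{thm:limit}(ii).

For \eqref{eq:closure}, we have $|A(0)|=1-\kappa<1$ and
\[
A'=-(M-1)\big(A\chi[F]+B\av{pp'',F}\big),\qquad |\av{pp'',F}|\le c_p\chi[F].
\]
While $|A|\le1$ we have $B\le\gamma$. Since $c_p\gamma<1$, the bound $|A|\le1$ persists. As in \eqref{eq:chi}, $\chi[F_t]\ge c$ on $[0,T]$. Hence $|A(t)|\le c_p\gamma+e^{-c(M-1)t}$, and
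\[
\int_0^T(|A|+B)\dd t\le C(\gamma+M^{-1}).
\]
This gives the second estimate. For the last claim, first choose $T$ with $(T^{-1}\int pf_0^2)^{1/2}\le\chi[f_0]/4$, and then choose $\gamma$ small.
\end{proof}

\begin{remark}
The failure of the closure is consistent with propagation of chaos. In the equation for the one-particle distribution, the two-particle distribution is multiplied by $M-1$. Correlations of size $1/M$ vanish in the limit, but they still contribute at leading order. They reflect the difference between the attendance of the other agents and the global mean, which is the source of error singled out numerically in \cite{BD}.
\end{remark}

\end{document}
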